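\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\D}{\mathrm{D}}

\title{A Short Proof of the Formal Embedding Theorem for Fast-Slow Maps at Unipotent Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jelbart and Kuehn used the \textit{Takens embedding theorem} to approximate a fast-slow map near a unipotent singularity by the time-1 map of a fast-slow vector field. We give a short proof of their theorem which needs no embedding theorem, no division lemma and no induction on the order of approximation. First, a linear rescaling brings the jet of the map close to the identity, where the inverse function theorem supplies a generating vector field. Second, the displacement of a time-1 map is its generator multiplied by the averaged Jacobian of the flow, which transfers the fast-slow structure from the map to the vector field. The argument applies in every dimension, codimension and smoothness class, and allows the vector field to have exactly the same critical manifold as the map. Two formulas in the original statement are false as printed. We prove the theorem with both corrected, and show that the corrections are necessary.
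\end{abstract}

\section{Introduction}
\label{sec:intro}

\textit{Discrete geometric singular perturbation theory (DGSPT)} carries the geometric theory of fast-slow differential equations \cite{Fenichel,Wechselberger} over to iterated maps. It was developed by Jelbart and Kuehn, in \cite{JK1} for the normally hyperbolic regime and in \cite{JK2} for certain points where normal hyperbolicity is lost. The aim of this article is to simplify the proof of the main theorem of \cite{JK2}.

The maps in question have the form
\begin{equation}
\label{eq:map}
z \mapsto H(z,\eps) = z + N(z) f(z) + \eps G(z,\eps), \qquad z \in \R^n, \quad 0 \le \eps \ll 1,
\end{equation}
where $N$ is an $n\times(n-k)$ matrix of full column rank and $f$ takes values in $\R^{n-k}$. The \textit{critical manifold} $S=\{f=0\}$ consists of fixed points when $\eps=0$. A point of $S$ is a \textit{unipotent singularity} if the matrix $\D f N$ is nilpotent there. Fold, transcritical and pitchfork points of planar maps are examples. At such a point, \cite[Thm.~3.5]{JK2} makes two main assertions:
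\begin{enumerate}
\item[(I)] The Taylor polynomial of $H$ is that of the time-1 map of an $\eps$-family of vector fields $V$;
\item[(II)] $V$ is fast-slow, with a factorisation as in \eqref{eq:map} and a critical manifold close to $S$.
\end{enumerate}

In \cite{JK2}, (I) is obtained by citing the Takens embedding theorem \cite{Takens,Chow}, and (II) by an appeal to Hadamard's lemma. The embedding theorem has several proofs. One can solve for the Taylor coefficients of $V$ degree by degree \cite{Chow}, or use the algebraic group generated by the jet of the map \cite{Binyamini}. The shortest proof known to us takes a logarithm; see \cite{Gramchev} and \cite[Sec.~3]{IY}. One shows that composition with the map is a unipotent operator on truncated power series, that the logarithm of this operator is a derivation, and that the exponential of a derivation describes the flow of the associated vector field. For near-identity maps, the same logarithmic series underlies the discrete averaging of Gelfreich and Vieiro \cite{GV}. Statements like (II) take a further argument. The closest one is due to Rib\'on \cite[Prop.~3.3]{Ribon}, who used Lie series to show that if a unipotent map moves only one coordinate, then its displacement and its formal generator differ by a unit. See also \cite[Sec.~4]{LRSV} on the invariant ideals of a map and its generator.

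Our proof avoids this operator calculus. For (I), we note that the map which sends the jet of a vector field to the jet of its time-1 displacement has derivative equal to the identity at $0$. Its image therefore contains all small jets. The image is also invariant under linear rescalings, and these make any jet with nilpotent linear part small. For (II), we use the identity
\[
\Phi_W^1(z,\eps) - z = \left( \int_0^1 \D_z \Phi_W^t(z,\eps)\, dt \right) W(z,\eps),
\]
which holds for the flow $\Phi^t_W$ of any smooth family $W$. Inverting the matrix gives the factorisation.

Both ingredients are classical. The first is the familiar Lie-theoretic observation that the exponential map is an equivariant local diffeomorphism, while the conjugacy class of a unipotent element accumulates at the identity. The second is the integrated form of the fact that a vector field is invariant under its own flow, and is a matrix version of Rib\'on's proposition. Our contribution is to show that these two facts suffice for the whole theorem.

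Two formulas in the statement of \cite[Thm.~3.5]{JK2} must be corrected.\footnote{All numbered references to \cite{JK2} are to the arXiv version.} It is asserted there that
\begin{equation}
\label{eq:printed}
j^r V = \widehat N\, j^r f + \eps \widehat G, \qquad\quad \widehat N(0) = N(0), \quad \widehat G(0,0) = G(0,0),
\end{equation}
where $j^r$ denotes the Taylor polynomial of degree $r$. The first formula holds with $V$ in place of $j^rV$, and hence as an equality of $r$-jets, but in general not as an equality of functions. The normalisation of $\widehat N$ and $\widehat G$ lacks an explicit unipotent factor, and fails at every regular fold. Our theorem gives the printed normalisation whenever it is attainable, and contains all the other assertions of the original.

The paper is organised as follows. Section \ref{sec:setup} fixes assumptions and notation. The theorem is stated and proved in Section \ref{sec:embedding}. Section \ref{sec:fold} shows that the two corrections are necessary, and Section \ref{sec:summary} concludes. The $C^\infty$ case is treated in Appendix \ref{app:smooth}.

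\section{Fast-slow maps, jets and flows}
\label{sec:setup}

We work near $(z,\eps)=(0,0)$ and fix an integer $r\ge1$. All jets are Taylor polynomials at the origin, taken in $z$ and $\eps$ jointly.

\begin{assumption}
\label{ass:smooth}
In \eqref{eq:map}, $H$ and $f$ are $C^r$, $N$ is $C^{r-1}$ with full column rank, and $f(0)=0$.
\end{assumption}

\begin{assumption}
\label{ass:rank}
The matrix $\D f(0)$ has rank $n-k$.
\end{assumption}

Assumption \ref{ass:rank} is the regularity condition on $S$ in \cite{JK2}; see Remark 5.4 there. In the theorem, we need it only to say that critical sets are manifolds. We write
\[
A := N(0)\D f(0), \qquad G_0 := G(0,0) = \partial_\eps H(0,0),
\]
so that $j^1H = z + Az + \eps G_0$.

\begin{remark}
The smoothness of $N$ is left implicit in \cite{JK2}. Under Assumption \ref{ass:rank}, requiring $N \in C^{r-1}$ is no restriction. In $C^r$ coordinates $(u,v)$ with $v=f$, the $C^r$ function $h=Nf$ equals $\big(\int_0^1 \D_v h(u,sv)\,ds\big)v$. This gives a $C^{r-1}$ factor, and $\D h(0)=N(0)\D f(0)$ determines its value at $0$.
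\end{remark}

For a $C^r$ family of vector fields $W(z,\eps)$ with $W(0,0)=0$, let $\Phi_W^t(z,\eps)$ be the flow of $z'=W(z,\eps)$. Since the origin is an equilibrium, the flow is defined near the origin for all $t\in[0,1]$. We use two textbook facts.
\begin{enumerate}
\item[(F1)] The flow is $C^r$ in $(t,z,\eps)$. It is $C^\infty$ in these variables and any further parameters if $W$ is. Moreover, $\D_z\Phi_W^t(0,0)=\me^{tB}$, where $B=\D_zW(0,0)$. See \cite[Ch.~V]{Hartman}.
\item[(F2)] If $j^rV=j^rW$, then $j^r\Phi_V^1=j^r\Phi_W^1$.
\end{enumerate}
For (F2), both trajectories remain $O(|(z,\eps)|)$ for $t\in[0,1]$. Their difference $d$ thus satisfies $d(0)=0$ and $|d'|\le C|d|+o(|(z,\eps)|^r)$, and Gr\"onwall's inequality applies.

Finally, we set
\[
\psi(s) := \frac{\log(1+s)}{s} = 1-\frac s2+\frac{s^2}{3}-\cdots .
\]
If $A$ is nilpotent, then $\psi(A)$ is a finite sum and a unipotent matrix.

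\section{Formal embeddings near unipotent singularities}
\label{sec:embedding}

\subsection{Existence and factorisation of a generator}

Let $\mathcal P$ be the finite-dimensional vector space of polynomial maps $\R^n\times\R\to\R^n$ which have degree at most $r$ and vanish at the origin. Our first lemma is the unipotent case of Takens' theorem, with a parameter.

\begin{lemma}
\label{lem:existence}
Let $F\in\mathcal P$, and suppose that $A=\D_zF(0,0)$ is nilpotent. Then there is a $W\in\mathcal P$ such that $j^r\Phi_W^1=z+F$ and $B=\D_zW(0,0)$ is nilpotent.
\end{lemma}

\begin{proof}
The map
\[
E:\mathcal P\to\mathcal P, \qquad E(W)=j^r\Phi_W^1-z,
\]
is smooth by (F1), and $E(0)=0$. Since $\Phi_{tW}^1=\Phi_W^t$, we have
\[
\D E(0)W=\partial_t\big|_{t=0}\, j^r\Phi_W^t=W .
\]
By the inverse function theorem, $E$ maps a neighbourhood $\mathcal O$ of $0$ bijectively onto a neighbourhood of $0$. We take $\mathcal O$ so small that for $W \in \mathcal O$, all eigenvalues of $\D_zW(0,0)$ have modulus less than $1$.

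For $P\in GL_n(\R)$ and $\delta>0$, define an invertible linear map $\sigma : \mathcal P \to \mathcal P$ by
\[
(\sigma W)(z,\eps)=\delta^{-1}P^{-1}W(\delta Pz,\delta^2\eps).
\]
This is a linear change of variables, so it conjugates flows and $E\circ\sigma=\sigma\circ E$. A monomial $z^\alpha\eps^b$ acquires the factor $\delta^{|\alpha|+2b-1}$, whence
\begin{equation}
\label{eq:rescale}
\sigma F\longrightarrow P^{-1}APz \quad\text{in } \mathcal P \text{ as } \delta\to0 .
\end{equation}
A nilpotent matrix has the same Jordan form as its non-zero multiples, so $P^{-1}AP$ can be made arbitrarily small. Choosing first $P$ and then $\delta$, we obtain $\sigma F=E(\widetilde W)$ for some $\widetilde W\in\mathcal O$. Then $W=\sigma^{-1}\widetilde W$ satisfies $E(W)=F$.

The matrix $B$ is similar to $\D_z\widetilde W(0,0)$, so its eigenvalues satisfy $|\lambda|<1$. They also satisfy $\me^\lambda=1$, because $\me^B=\mathbb I_n+A$. Hence they all vanish.
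\end{proof}

\begin{lemma}
\label{lem:factor}
Let $W$ be $C^\infty$ with $W(0,0)=0$. Near the origin,
\begin{equation}
\label{eq:factor}
\Phi_W^1-z=QW, \qquad\text{where}\quad Q(z,\eps):=\int_0^1\D_z\Phi_W^t(z,\eps)\,dt .
\end{equation}
If $B=\D_zW(0,0)$ is nilpotent and $\me^B=\mathbb I_n+A$, then $Q(0,0)$ is invertible with inverse $\psi(A)$.
\end{lemma}

\begin{proof}
Differentiating $\Phi_W^{t+s}=\Phi_W^t\circ\Phi_W^s$ at $s=0$ gives $\partial_t\Phi_W^t=(\D_z\Phi_W^t)W$. Integration over $t \in [0,1]$ gives \eqref{eq:factor}. By (F1), $Q(0,0)=\int_0^1\me^{tB}dt$. The last claim follows on substituting the nilpotent matrix $B$ for $b$ in the power series identity $\psi(\me^b-1)\int_0^1\me^{tb}dt=1$.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}
\label{thm:main}
Consider the map \eqref{eq:map} under Assumption \ref{ass:smooth}, and suppose that $\D fN(0)$ is nilpotent. Then $A$ is nilpotent, and there exist an $n\times(n-k)$ matrix $\widehat N(z)$ and a vector $\widehat G(z,\eps)$, both polynomial, and a neighbourhood $\mathcal U$ of $0 \in \R^n$, such that the family of vector fields
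\begin{equation}
\label{eq:V}
V(z,\eps)=\widehat N(z)\,j^rf(z)+\eps\widehat G(z,\eps)
\end{equation}
has the following properties:
\begin{enumerate}
\item[(i)] $j^mH=j^m\Phi_V^1$ for all $m\in\{1,\ldots,r\}$.
\item[(ii)] $\widehat N$ has full column rank on $\mathcal U$, and
\[
\widehat N(0)=\psi(A)N(0), \qquad \widehat G(0,0)=\psi(A)G(0,0).
\]
\item[(iii)] In $\mathcal U$, the zero set of $V(\cdot,0)$ is $j^rS:=\{j^rf=0\}$, and $|f-j^rf|=o(|z|^r)$. Under Assumption \ref{ass:rank}, $V$ is fast-slow with $k$-dimensional critical manifold $j^rS$. This manifold is $C^r$-close to $S$: near $0$, the two are graphs of $C^r$ functions with the same $r$-jet.
\end{enumerate}
Property (i) also holds for the $C^r$ family $\widehat Nf+\eps\widehat G$, whose critical set in $\mathcal U$ is exactly $S$.
\end{thm}

\begin{proof}
If $(\D fN(0))^l=0$, then $A^{l+1}=N(0)(\D fN(0))^l\D f(0)=0$. Lemma \ref{lem:existence} therefore applies to $F=j^rH-z$, and yields $W \in \mathcal P$ with $j^r\Phi_W^1=j^rH$. By Lemma \ref{lem:factor},
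\begin{equation}
\label{eq:key}
Q(z,\eps)W(z,\eps)=N(z)f(z)+\eps G(z,\eps)+o(|(z,\eps)|^r),
\end{equation}
where $Q$ is $C^\infty$ and $Q(0,0)^{-1}=\psi(A)$. Define the polynomials
\[
\widehat N:=j^{r-1}\big(Q(\cdot,0)^{-1}N\big), \qquad
\widehat G(z,\eps):=\frac{W(z,\eps)-W(z,0)}{\eps}.
\]
Setting $\eps=0$ in \eqref{eq:key} and using $f=O(|z|)$, we find
\[
W(z,0)=\widehat N(z)f(z)+o(|z|^r)=\widehat N(z)\,j^rf(z)+o(|z|^r).
\]
Thus both $V$ and $\widehat Nf+\eps\widehat G$ have $r$-jet $W$, and (F2) gives (i) for both.

By definition $\widehat N(0)=\psi(A)N(0)$. This matrix has full column rank, so $\widehat N$ has full column rank on some neighbourhood $\mathcal U$. Comparing the coefficients of $\eps$ in \eqref{eq:key} at $z=0$ gives $Q(0,0)\widehat G(0,0)=G(0,0)$. This proves (ii).

The claims about zero sets follow from the rank of $\widehat N$, and the estimate in (iii) is Taylor's theorem. Under Assumption \ref{ass:rank}, the implicit function theorem represents $S$ and $j^rS$ as $C^r$ graphs over $\ker\D f(0)$. The $r$-jet of an implicit function depends only on the $r$-jet of its defining equation, so the two graphs have the same $r$-jet.
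\end{proof}

The theorem covers every codimension $n-k$ and every index of nilpotency. Since (i) and (ii) do not use Assumption \ref{ass:rank}, it also applies as it stands at transcritical and pitchfork points, where $\D f(0)=0$. The extension to $r=\infty$ noted in \cite[Rem.~3.6]{JK2} takes the following form, which is proved in Appendix \ref{app:smooth}.

\begin{corollary}
\label{cor:smooth}
If in addition $H$, $N$ and $f$ are $C^\infty$, then there is a $C^\infty$ family $V=\widehat Nf+\eps\widehat G$ which satisfies (ii) and for which $H-\Phi_V^1$ is flat at the origin.
\end{corollary}

\section{Fold points and the original formulation}
\label{sec:fold}

We now show that neither difference between Theorem \ref{thm:main} and \eqref{eq:printed} can be removed. Nothing in Section \ref{sec:embedding} depends on this section.

\subsection{The linear part}

\begin{proposition}
\label{prop:linear}
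Let Assumptions \ref{ass:smooth} and \ref{ass:rank} hold, with $\D fN(0)$ nilpotent. If some family $V$ satisfies $j^1\Phi_V^1=j^1H$ and \eqref{eq:printed}, even just at the level of $1$-jets, then
\begin{equation}
\label{eq:condition}
\D fN(0)=0 \qquad\text{and}\qquad \D f(0)G_0=0 .
\end{equation}
Conversely, if \eqref{eq:condition} holds, then Theorem \ref{thm:main} gives $\widehat N(0)=N(0)$ and $\widehat G(0,0)=G(0,0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:printed} we have $j^1V=Az+\eps G_0$, so
\[
z+Az+\eps G_0=j^1\Phi_V^1=\me^Az+\eps\int_0^1\me^{tA}G_0\,dt .
\]
The terms in $z$ give $A^2(\frac12\mathbb I_n+\frac16A+\cdots)=0$. The bracket is invertible, so $A^2=0$. The terms in $\eps$ then give $AG_0=0$. Since $N(0)$ is injective and $\D f(0)$ is surjective, we obtain \eqref{eq:condition}. Conversely, \eqref{eq:condition} implies $AN(0)=0$ and $AG_0=0$, so $\psi(A)$ fixes $N(0)$ and $G_0$.
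\end{proof}

At a regular fold one has $\D f(0)G_0\ne0$, so the printed normalisation is impossible there. The discrepancy arises because, with $\mathbb I_{n+1}+\Lambda$ the linearisation of $(z,\eps)\mapsto(H,\eps)$, the proof in \cite{JK2} takes the linear part of the generator to be $\Lambda$ instead of $\log(\mathbb I_{n+1}+\Lambda)$.

\begin{remark}
The correction is mild when $n-k=1$, which is the case in which \cite{JK2} applies the theorem. Here $\widehat N(0)=N(0)$ and $\widehat G(0,0)=G_0-\frac12AG_0$, so only the component of $\widehat G(0,0)$ along the fast direction $N(0)$ changes. The translated family $V(z+\frac12\eps G_0,\eps)$ again has the form \eqref{eq:V}, and it has the printed normalisation.
\end{remark}

\subsection{Truncation at a planar contact point}

For $r\ge2$, consider
\begin{equation}
\label{eq:example}
H(x,y,\eps)=(x+x^r-y,\; y-\eps),
\end{equation}
for which $N=(1,0)^{\mathrm T}$, $f=j^rf=x^r-y$ and $G=(0,-1)^{\mathrm T}$. The origin is a unipotent singularity, and it is a regular fold if $r=2$.

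\begin{proposition}
For the map \eqref{eq:example}, there is no family $V$ with $j^r\Phi_V^1=j^rH$ such that the polynomial $j^rV(\cdot,0)$ vanishes on $j^rS$ near $0$. In particular, the first formula in \eqref{eq:printed} cannot hold as an equality of functions.
\end{proposition}

\begin{proof}
Such a polynomial is divisible by $x^r-y$ and has degree at most $r$. It therefore equals $(x^r-y)c$ for a constant vector $c\in\R^2$. Matching the linear parts of $\Phi_V^1$ and $H$ at $\eps=0$ forces $c=(1,0)^{\mathrm T}$. By (F2), the first component of $j^r\Phi_V^1$ at $\eps=0$ is then
\[
x-y+\int_0^1(x-ty)^r\,dt .
\]
This has a non-zero $y^r$ term, whereas $H$ has none.
\end{proof}

For comparison, when $r=2$ the vector field of Theorem \ref{thm:main} is
\[
V=\begin{pmatrix}1-x-\frac16y\\ 0\end{pmatrix}(x^2-y)
+\eps\begin{pmatrix}-\frac12+\frac23x+\frac16y+\frac1{30}\eps\\ -1\end{pmatrix}.
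\]
Property (i) can be checked by integrating its quadratic terms along the linear flow $(x-ty+\frac12\eps(t^2-t),\,y-\eps t)$. Both corrections are visible here: $\widehat G(0,0)=(-\frac12,-1)^{\mathrm T}$, and $V(\cdot,0)$ vanishes on the parabola $y=x^2$ while its $2$-jet does not.

\section{Summary and Outlook}
\label{sec:summary}

We have reduced the formal embedding theorem at unipotent singularities of fast-slow maps to two elementary steps. The inverse function theorem, applied once after a linear rescaling, produces the generator to all orders up to $r$ simultaneously (Lemma \ref{lem:existence}). The group law of the flow then expresses this generator, up to order $r$, as an invertible matrix times the displacement of the map (Lemma \ref{lem:factor}). The factorisation, the linear part and the critical manifold are all read off from the resulting equation \eqref{eq:key}.

Like the original theorem, ours concerns jets. We have not revisited the dynamical applications in \cite{JK2}, which involve the accumulation of the remainder over many iterates. It would be interesting to know whether keeping the critical manifold exactly, as Theorem \ref{thm:main} permits, leads to sharper estimates for the passage of slow manifolds through a fold.

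\begin{thebibliography}{99}

\bibitem{Binyamini}
G.~Binyamini, \textit{Finiteness properties of formal Lie group actions}, arXiv:1405.5567.

\bibitem{Chow}
S.-N.~Chow, C.~Li and D.~Wang, \textit{Normal Forms and Bifurcation of Planar Vector Fields}, Cambridge University Press, 1994.

\bibitem{Fenichel}
N.~Fenichel, \textit{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations, 31 (1979), pp.~53--98.

\bibitem{GV}
V.~Gelfreich and A.~Vieiro, \textit{Discrete averaging for discrete time dynamical systems}, arXiv:2603.10737.

\bibitem{Gramchev}
T.~Gramchev and S.~Walcher, \textit{Normal forms of maps: formal and algebraic aspects}, Acta Appl. Math., 87 (2005), pp.~123--146.

\bibitem{Hartman}
P.~Hartman, \textit{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

\bibitem{IY}
Yu.~Ilyashenko and S.~Yakovenko, \textit{Lectures on Analytic Differential Equations}, Grad. Stud. Math. 86, American Mathematical Society, 2008.

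\bibitem{JK1}
S.~Jelbart and C.~Kuehn, \textit{Discrete geometric singular perturbation theory}, Discrete Contin. Dyn. Syst., 43 (2023), pp.~57--120.

\bibitem{JK2}
S.~Jelbart and C.~Kuehn, \textit{Extending discrete geometric singular perturbation theory to non-hyperbolic points}, arXiv:2308.06141.

\bibitem{LRSV}
L.~L\'opez-Hernanz, J.~Rib\'on, F.~Sanz S\'anchez and L.~Vivas, \textit{Stable manifolds of biholomorphisms in $\mathbb C^n$ asymptotic to formal curves}, arXiv:2002.07102.

\bibitem{Ribon}
J.~Rib\'on, \textit{Formal classification of unipotent parameterized diffeomorphisms}, arXiv:math/0511298.

\bibitem{Takens}
F.~Takens, \textit{Forced oscillations and bifurcations}, in Applications of Global Analysis I, Comm. Math. Inst. Rijksuniv. Utrecht, 3 (1974), pp.~1--59.

\bibitem{Wechselberger}
M.~Wechselberger, \textit{Geometric Singular Perturbation Theory Beyond the Standard Form}, Springer, 2020.

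\end{thebibliography}

\appendix

\section{Proof of Corollary \ref{cor:smooth}}
\label{app:smooth}

We first show that $W$ in Lemma \ref{lem:existence} is unique. If two elements of $\mathcal P$ satisfy its conclusion, they have the same nilpotent matrix $B=\log(\mathbb I_n+A)$. By \eqref{eq:rescale}, applied to them in place of $F$, a single rescaling $\sigma$ moves both into $\mathcal O$. Since $E$ is injective on $\mathcal O$ and commutes with $\sigma$, they coincide.

Let $W_r$ be the solution for $F=j^rH-z$. Uniqueness and (F2) give $j^rW_{r+1}=W_r$. By Borel's lemma, which states that every formal power series is the Taylor series of a $C^\infty$ function, there is a $C^\infty$ family $W$ with $j^rW=W_r$ for all $r$. By (F2) and Lemma \ref{lem:factor}, equation \eqref{eq:key} holds for this $W$ and every $r$. Put
\[
\widehat N(z)=Q(z,0)^{-1}N(z), \qquad \widehat G(z,\eps)=\int_0^1\partial_\eps W(z,s\eps)\,ds .
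\]
Then $V=\widehat Nf+\eps\widehat G$ differs from $W$ by a flat function, so $H-\Phi_V^1$ is flat by (F2). Property (ii) follows from \eqref{eq:key} as before. \qed

\end{document}
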